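\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\near}{\operatorname{near}}
\newcommand{\far}{\operatorname{far}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
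\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Endpoint integrability of projections]{Endpoint integrability of orthogonal projections, and applications to incidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<n<s<d$, and let $\mu$ be a compactly supported $s$-Frostman measure on $\R^d$. The projections $\pi_V\mu$ to $n$-planes lie in $L^p$, jointly in the plane and the point, for all $p$ below a critical exponent $p_*$. This exponent was found by D\k{a}browski, Orponen and Villa for $s\ge d-1$, and by Yi in general. We prove that the weak type estimate holds at $p_*$, except for $d-n-1$ explicit values of $s$, where it fails by exactly one logarithm. The proof gives a distributional inequality for arbitrary measures, a bound for the $L^p$ norm by the critical Wolff energy, and a sharp integral test for gauge functions. For measures of finite energy at an integer exponent, we also find the exact asymptotics of the distribution function. As an application, we obtain an incidence bound for points and planes without $\delta^{-\varepsilon}$ losses.
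\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the densities of orthogonal projections of fractal measures at the critical exponent of integrability. Let $\cM$ be the set of finite Borel measures on $Q_0=[0,1)^d$, and let $\cM_s$ consist of those $\mu\in\cM$ with $\mu(B(x,r))\le r^s$ for all balls. We write $\gamma_{d,n}$ for the invariant probability measure on the Grassmannian $\cG(d,n)$, and $\pi_V$ for the orthogonal projection to $V$. If $\mu\in\cM_s$ and $s>n$, then almost every $\pi_V\mu$ has an $L^2$ density \cite[Theorem 9.7]{Mat}, which we denote by the same symbol. Set
\[
D_\mu(\lambda):=\int_{\cG(d,n)}\cH^n(\{z\in V:\pi_V\mu(z)>\lambda\})\,d\gamma_{d,n}(V)
\]
and
\[
\fI_p(\mu):=\int_{\cG(d,n)}\|\pi_V\mu\|_{L^p(V)}^p\,d\gamma_{d,n}(V)=p\int_0^\infty\lambda^{p-1}D_\mu(\lambda)\,d\lambda .
\]

\begin{question}\label{Q}
Let $0<n<s<d$. How slowly can $D_\mu(\lambda)$ decay as $\lambda\to\infty$, for $\mu\in\cM_s$?
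\end{question}

The answer is known up to a factor $\lambda^{\varepsilon}$. With $k=\lfloor s\rfloor+1$, define
\[
p_1:=1+\frac{k-n}{k-s},\qquad
p_2:=\begin{cases}k-n+2,&k<d,\\ \infty,&k=d,\end{cases}\qquad
p_*:=\min\{p_1,p_2\}.
\]
D\k{a}browski, Orponen and Villa \cite[Theorem 1.2]{DOV} proved that $\fI_p(\mu)<\infty$ for $p<(2d-n-s)/(d-s)$. For $s\ge d-1$ this number equals $p_*$, and they showed that it cannot be increased. Liu \cite{Liu} and Li and Liu \cite{LL} extended the result to mixed norms and to fractal sets of directions. Recently Yi \cite[Theorem 1.6]{Yi} settled the range $s\le d-1$: the functional $\fI_p$ is bounded on $\cM_s$ if and only if $p<p_*$. These results give $D_\mu(\lambda)\lesssim_\varepsilon\lambda^{-p_*+\varepsilon}$. We answer Question \ref{Q} up to constants.

\begin{thm}\label{main}
Let $0<n<s<d$, and put
\[
\Psi(\lambda):=\begin{cases}\lambda^{-p_*},&p_1\ne p_2,\\ \lambda^{-p_*}\log\lambda,&p_1=p_2.\end{cases}
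\]
Then $D_\mu(\lambda)\lesssim_{d,s}\|\mu\|\,\Psi(\lambda)$ for all $\mu\in\cM_s$ and $\lambda\ge2$. Conversely, there is an Ahlfors regular $\mu\in\cM_s$ such that $D_\mu(\lambda)\gtrsim_{d,s}\Psi(\lambda)$ for all $\lambda\ge2$.
\end{thm}

Thus the endpoint weak type estimate fails precisely for
\[
s=k-1+\frac1{k-n+1},\qquad n<k<d.
\]

\begin{ex}
Let $d=3$, $n=1$ and $1<s<2$. The sharp rate is $\lambda^{-(3-s)/(2-s)}$ for $s<3/2$, it is $\lambda^{-3}\log\lambda$ for $s=3/2$, and it is $\lambda^{-3}$ for $s>3/2$. The extremal measure lives on the product of an interval and a Cantor set, placed in a plane. Its projection to a line is large if the line is almost orthogonal to the interval, which accounts for $p_1$, or to the whole plane, which accounts for $p_2$. When $s=3/2$, the two effects can be combined in $\sim\log\lambda$ equally efficient ways.
\end{ex}

Theorem \ref{main} comes from an inequality which assumes no Frostman condition. Let $\cD$ be the family of dyadic subcubes of $Q_0$, and let $\ell(Q)$ be the side length of $Q$. For an integer $k>n$ and $p\ge2$, we write
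\[
P:=k-n+2,\qquad \Theta(Q):=\frac{\mu(Q)}{\ell(Q)^k},\qquad
\cE_p^{n,k}(\mu):=\sum_{Q\in\cD}\frac{\mu(Q)^p}{\ell(Q)^{n+k(p-2)}},
\]
and $\cE^{n,k}:=\cE^{n,k}_P$. Note that $\cE^{n,k}_p(\mu)=\sum_Q\ell(Q)^{2k-n}\Theta(Q)^p$.

\begin{thm}\label{master}
Let $0<n<k\le d$ be integers, $\mu\in\cM$ and $\lambda>0$. Then
\begin{equation}\label{e:master}
D_\mu(\lambda)\lesssim_d\sum_{Q\in\cD}\ell(Q)^{2k-n}\min\Big\{\Big(\frac{\Theta(Q)}\lambda\Big)^2,\Big(\frac{\Theta(Q)}\lambda\Big)^{P}\Big\}.
\end{equation}
\end{thm}

Almost all projections are absolutely continuous whenever the right side is finite. Integration in $\lambda$ bounds $\fI_p$ by a dyadic Wolff energy \cite{HW} of exactly the critical dimension.

\begin{cor}\label{wolff}
Let $0<n<d$ and $2\le p<\infty$. Put $k:=\min\{d,\lfloor p\rfloor+n-1\}$ and $s_p:=k-(k-n)/(p-1)$. Then
\begin{equation}\label{e:wolff}
\fI_p(\mu)\lesssim_{d,p}\cE^{n,k}_p(\mu)=\sum_{Q\in\cD}\Big(\frac{\mu(Q)}{\ell(Q)^{s_p}}\Big)^{p-1}\mu(Q),\qquad\mu\in\cM.
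\end{equation}
In particular $\fI_p(\mu)<\infty$ if $\mu(B(x,r))\le h(r)$ for all $x$ and $r\le1$, where $h>0$ is non-decreasing and
\begin{equation}\label{e:test}
\int_0^1\Big(\frac{h(r)}{r^{s_p}}\Big)^{p-1}\frac{dr}r<\infty.
\end{equation}
If $h(r)/r^{k-1}$ is non-decreasing and $h(r)/r^k$ is non-increasing, then \eqref{e:test} is also necessary for all such measures to satisfy $\fI_p(\mu)<\infty$.
\end{cor}

At the integer exponent $P$ we can go beyond worst case bounds, and compute the tail of each individual measure. If $\nu$ is supported on an affine $k$-plane, let $D'_\nu$ and $\fI'_p(\nu)$ denote $D_\nu$ and $\fI_p(\nu)$ computed inside that plane, identified with $\R^k$.

\begin{thm}\label{asymp}
Let $0<n<k<d$, and let $\mu\in\cM$ satisfy $\cE^{n,k}(\mu)<\infty$. Then
\[
\lim_{\lambda\to\infty}\lambda^{P}D_\mu(\lambda)=c(d,n,k)\sum_{\Pi}\fI'_P(\mu|_\Pi)<\infty,
\]
where $c(d,n,k)>0$ and the sum runs over all affine $k$-planes. In particular, $D_\mu(\lambda)=o(\lambda^{-P})$ if and only if $\mu$ vanishes on every $k$-plane.
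\end{thm}

The hypothesis holds for every $\mu\in\cM_s$ with $k-1+1/(k-n+1)<s\le k$, and in this range $P=p_*$.

\begin{remark}
The case $s\ge d-1$ of Theorem \ref{main} only needs an $L^2$ estimate and a stopping time argument. The substance of the theorem lies in the case $s<d-1$.
\end{remark}

\begin{remark}
Weak type estimates can fail badly at other endpoints of this problem. In the plane, almost all projections of $\mu\in\cM_s$ lie in $L^p$ for $p<2/(2-s)$. Orponen \cite{Or2} showed that this exponent is sharp. Endpoint counterexamples are due to Vergara \cite{Ve} and Yi \cite{Yi2}, and in Yi's example no projection lies even in weak $L^{2/(2-s)}$.
\end{remark}

\subsection{Applications}
It was asked in \cite[Question 1]{DOV} when the function $V\mapsto\|\pi_V\mu\|_p$ belongs to $L^q(\gamma_{d,n})$. Yi \cite{Yi,Yi2} answered this for $n=1$. For $p<p_*$ and every $n$, we obtain the sharp distribution of this function. We do not treat $p\ge p_*$.

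\begin{cor}\label{mixed}
Let $0<n<s<d$, $1<p<p_*$ and $\mu\in\cM_s$. Then
\[
\gamma_{d,n}(\{V:\|\pi_V\mu\|_p>\lambda^{1-1/p}\})\lesssim_{d,p,s}\lambda\Psi(\lambda),\qquad\lambda\ge2.
\]
The reverse inequality holds for some $\mu\in\cM_s$.
\end{cor}

The second application removes the factor $\delta^{-\varepsilon}$ from the incidence theorem of \cite{DOV}, and improves its exponents for $s<d-1$. We write $W(\delta)$ for the $\delta$-neighbourhood of $W$, and use the metric on affine planes from \cite[\S3.16]{Mat}.

\begin{cor}\label{incidence}
Let $0<n<s<d$ and $0<\delta<1$. Let $X\subset B(0,1)$ be a non-empty finite set with $|X\cap B(x,r)|\le C_Fr^s|X|$ for all $x$ and $r\ge\delta$, and let $\cV$ be a $\delta$-separated family of affine $(d-n)$-planes. Then
\[
|\{W\in\cV:|X\cap W(\delta)|\ge\lambda C_F\delta^n|X|\}|\lesssim_{d,s}\Psi(\lambda)\,\delta^{-n(d-n+1)},\qquad\lambda\ge2.
\]
If $p_1\neq p_2$, it follows that
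\[
\sum_{W\in\cV}|X\cap W(\delta)|\lesssim_{d,s}C_F\,|X|\,|\cV|^{1-1/p_*}\,\delta^{\,n-n(d-n+1)/p_*}.
\]
\end{cor}

\subsection{Outline of the paper}
In Section \ref{s:prelim} we replace orthogonal projections by Gaussian matrices. Section \ref{s:weak} contains the upper bounds. A Calder\'on--Zygmund decomposition reduces Theorem \ref{master} to a weak type estimate at the exponent $P$, which we prove by induction on $(n,k)$.

The main case is $(n,k)=(1,2)$. We first control the supremum of the Littlewood--Paley pieces of the projections, by factoring through a random map to $\R^2$. We then show that this supremum controls the sum of the pieces, up to terms which are absorbed by induction on scales. This is analogous to the Muckenhoupt--Wheeden inequality for Riesz potentials \cite{MW}. The proof borrows the separation of transversal and local interactions from Bourgain and Guth \cite{BG}, and the frequency analysis of squares from the high-low method \cite{GMW}.

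To increase $k$, we project radially from a typical point of the measure. The link between radial and orthogonal projections is due to Orponen \cite{Or1} and was used in \cite{DOV}. Weighted radial projections, and generic projections to a space of lower dimension, are also among the tools of \cite{Yi}. To increase $n$, we slice the measure by hyperplanes.

Section \ref{s:sharp} contains the lower bounds. They use the product measure of \cite[Example 1.3]{DOV}, placed in a $k$-plane as in \cite{Yi}. Theorem \ref{asymp} is proved in Section \ref{s:asymp}, and the applications in Section \ref{s:appl}.

\section{Preliminaries}\label{s:prelim}

Implicit constants may depend on $d,n,k,p,s$, and other dependencies are shown by subscripts. Scales appearing as indices of sums or suprema range over $\{1,\frac12,\frac14,\dots\}$, and $\cD_r:=\{Q\in\cD:\ell(Q)=r\}$. The $L^1$-normalised dilate of a kernel $\phi$ is denoted $\phi_r$. We write $I_u(\mu)=\iint|x-y|^{-u}\,d\mu\,d\mu$. We often use the estimate
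\[
\int\mu(B(x,Cr))^{p-1}\,d\mu(x)\lesssim_C\sum_{Q\in\cD_r}\mu(Q)^p.
\]
Estimates for $\cM$ extend to measures on any fixed bounded set, by splitting the set into unit cubes.

For $1<p<\infty$ and a function $F$ on a measure space, put
\[
\|F\|_{p,\infty}:=\sup_{\lambda>0}\lambda|\{|F|>\lambda\}|^{1/p},\qquad[F]_p:=\limsup_{\lambda\to\infty}\lambda|\{|F|>\lambda\}|^{1/p}.
\]
Both functionals satisfy the triangle and H\"older inequalities up to constants. Let $T$ be a sublinear operator, on scalar or $\ell^2$-valued functions, which is bounded on $L^q$ for all $1<q<\infty$. Then
\begin{equation}\label{e:T}
\|TF\|_{p,\infty}\lesssim_T\|F\|_{p,\infty}\quad\text{and}\quad[TF]_p\lesssim_T[F]_p,\qquad F\in L^{p,\infty}.
\end{equation}
The first bound is real interpolation. For the second, note that $T(F\mathbf 1_{|F|\le K})\in L^{2p}$, and that $\|F\mathbf 1_{|F|>K}\|_{p,\infty}\to[F]_p$ as $K\to\infty$.

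\subsection{Gaussian projections}
Let $G$ be an $n\times d$ matrix with independent standard Gaussian entries, let $\Prob$ be its law, and let $\m:=\Prob\times\cL^n$. If $\mu$ is a signed measure with $I_n(|\mu|)<\infty$, then by Plancherel's theorem the push-forward $G\mu$ almost surely has a density $R_n\mu(G,\cdot)$, and
\begin{equation}\label{e:L2}
\|R_n\mu\|_{L^2(\m)}^2=(2\pi)^{-n/2}I_n(\mu).
\end{equation}
For $\mu\in\cM$ we have $I_n(\mu)\lesssim\sum_Q\mu(Q)^2\ell(Q)^{-n}$. Moreover, for $S\in\cD$ and $k>n$,
\begin{equation}\label{e:light}
\sum_{Q\subset S,\ \Theta(Q)\le\lambda}\mu(Q)^2\ell(Q)^{-n}\le\lambda\sum_{Q\subset S}\mu(Q)\ell(Q)^{k-n}\le2\lambda\mu(S)\ell(S)^{k-n}.
\end{equation}
Hence $I_n(\mu)<\infty$ if either $\cE_p^{n,k}(\mu)$ or the right side of \eqref{e:master} is finite.

For $n<d$, the row space $V$ of $G$ has law $\gamma_{d,n}$. We can write $G=A\pi_V$, where $A\colon V\to\R^n$ has Jacobian $\Delta=\det(GG^T)^{1/2}$, which is independent of $V$. Therefore
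\begin{equation}\label{e:compare}
\m\{R_n\mu>\lambda\}=\E[\Delta\, D_\mu(\Delta\lambda)]\ge\tfrac12\Prob\{\tfrac12\le\Delta\le1\}\,D_\mu(\lambda).
\end{equation}
The same holds for signed measures, with absolute values.

Embedding $\R^d$ in a larger space changes neither the distribution of $R_n\mu$ nor our dyadic sums. So in estimates for $R_n$ we may take $d$ as large as we like. If $\mu^Q\in\cM$ is the image of $\mu|_Q$ under the homothety $Q\to Q_0$, then
\begin{equation}\label{e:scale}
\begin{split}
\|R_n(\mu|_Q)\|_p^p&=\ell(Q)^{-n(p-1)}\|R_n\mu^Q\|_p^p,\\
\cE_p^{n,k}(\mu^Q)&=\sum_{Q'\subset Q}\mu(Q')^p\big(\ell(Q)/\ell(Q')\big)^{n+k(p-2)}.
\end{split}
\end{equation}
The first identity also holds for $\|\cdot\|_{p,\infty}$ and $[\,\cdot\,]_p$. When $n=1$ we write $R\mu(g,t)$, with $g\in\R^d$ and $t\in\R$.

\subsection{Slices}
We use the following facts from \cite[Chapter 10]{Mat}. Suppose $I_1(\mu)<\infty$. For $\m$-almost every $(g,t)$, the measures $(2\epsilon)^{-1}\mu|_{\{|g\cdot x-t|\le\epsilon\}}$ converge weakly as $\epsilon\to0$ to a measure $\mu_{g,t}$, and $\mu=\int\mu_{g,t}\,dt$. In particular $\mu_{g,t}(Q)=R(\mu|_Q)(g,t)$ almost everywhere. If $I_u(\mu)<\infty$ and $j<u<d$, then almost all slices of $\mu$ by planes of codimension $j$ have finite $(u-j)$-energy \cite[Theorem 10.7]{Mat}.

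\section{Weak $L^p$-regularity of projections}\label{s:weak}

The core of the paper is the following estimate, which we call $\W(n,k)$.

\begin{proposition}\label{weak}
Let $0<n<k$ be integers. In every dimension $d$, if $\mu\in\cM$ and $\cE^{n,k}(\mu)<\infty$, then
\[
\|R_n\mu\|_{P,\infty}^P\lesssim\cE^{n,k}(\mu).
\]
\end{proposition}

\subsection{A Calder\'on--Zygmund decomposition}
We first show that this estimate improves itself.

\begin{lemma}\label{CZ}
Assume $\W(n,k)$. Then \eqref{e:master} holds with $\m\{R_n\mu>\lambda\}$ in place of $D_\mu(\lambda)$, and
\begin{equation}\label{e:strong}
\|R_n\mu\|_p^p\lesssim\cE_p^{n,k}(\mu),\qquad2\le p<P.
\end{equation}
If $k=d$, then also, for some $C=C(d)$,
\begin{equation}\label{e:top}
D_\mu(C\lambda)\lesssim\lambda^{-2}\Sigma,\qquad\text{where }\ \Sigma:=\sum_{\Theta(Q)>\lambda}\mu(Q)^2\ell(Q)^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
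We may assume that $d\ge k$, and that the right side $\mathcal R$ of \eqref{e:master} is finite. Note that $\lambda^{-2}\Sigma\le\mathcal R$. Let $\cS$ be the family of maximal cubes $S\in\cD$ with $\Theta(S)>\lambda$. By \eqref{e:light},
\begin{equation}\label{e:stop}
\lambda\sum_{S\in\cS}\mu(S)\ell(S)^{k-n}\le\Sigma\quad\text{and}\quad\sum_{S\in\cS}\sum_{Q\subset S}\mu(Q)^2\ell(Q)^{-n}\le3\Sigma.
\end{equation}
If $Q_0\in\cS$, both distributional bounds follow from \eqref{e:L2} and \eqref{e:compare}. Otherwise $\Theta(S)\le2^k\lambda$ for all $S\in\cS$.

Let $\nu$ be obtained from $\mu$ by spreading the mass of each $S\in\cS$ uniformly over $S$. If $Q$ is not strictly contained in a cube of $\cS$, then $\nu(Q)=\mu(Q)\le2^k\lambda\ell(Q)^k$. Since $d\ge k$, the $j$-th generation of descendants of $S$ contributes to $\cE^{n,k}(\nu)$ at most $2^{-j}$ times the term of $S$. Thus $\cE^{n,k}(\nu)\lesssim\lambda^P\mathcal R$.

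Let $q_S$ be the polynomial of degree at most $k$ for which $\beta_S:=\mu|_S-q_S\cL^d|_S$ annihilates all polynomials of degree at most $k$. Expanding in an orthonormal basis shows that $|q_S|\lesssim\mu(S)\ell(S)^{-d}$ on $S$. With $\beta:=\sum_S\beta_S$, we thus have $|\mu-\beta|\lesssim\nu$. So $\W(n,k)$ gives
\[
\m\{|R_n(\mu-\beta)|>\lambda/2\}\lesssim\mathcal R.
\]
If $k=d$, then $\nu$ has density at most $2^d\lambda$, and so $|\pi_V(\mu-\beta)|\lesssim\lambda$ for every $V$. By \eqref{e:L2} and \eqref{e:compare}, both distributional bounds will follow from $I_n(\beta)\lesssim\Sigma$.

Fix a smooth radial bump $\phi\ge0$ supported in $B(0,1)$. By Fubini's theorem,
\[
I_n(\beta)=c\int_0^\infty t^{d-n}\|\phi_t*\beta\|_2^2\,\frac{dt}t.
\]
Write $\beta=\beta^{>t}+\beta^{\le t}$, according to whether $\ell(S)>t$ or not. For $t<1$, let $\ell\in(t,2t]$ be dyadic. Then
\[
t^d\|\phi_t*\beta^{>t}\|_2^2\lesssim\sum_{S\in\cS}\sum_{Q\in\cD_\ell,\,Q\subset S}\big(\mu(Q)^2+\nu(Q)^2\big)\le2\sum_{S\in\cS}\sum_{Q\in\cD_\ell,\,Q\subset S}\mu(Q)^2,
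\]
so this part contributes $\lesssim\Sigma$ by \eqref{e:stop}.

If $\ell(S)\le t$, Taylor's theorem gives $|\phi_t*\beta_S|\lesssim t^{-d}(\ell(S)/t)^{k+1}\mu(S)\mathbf 1_{S(t)}$. For fixed $x$, the cubes $S$ with $\ell(S)\le t$ and $x\in S(t)$ have total mass $\lesssim\lambda t^k$. Indeed, they are covered by boundedly many of their ancestors of side $\sim\min\{t,1\}$, and these have $\Theta\le2^k\lambda$. By Cauchy--Schwarz,
\[
t^{d-n}\|\phi_t*\beta^{\le t}\|_2^2\lesssim\lambda t^{k-n}\sum_{\ell(S)\le t}(\ell(S)/t)^{2k+2}\mu(S).
\]
The integral of this against $dt/t$ is $\lesssim\Sigma$, again by \eqref{e:stop}.

Finally, \eqref{e:strong} follows from \eqref{e:L2} for $p=2$, and by integration against $\lambda^{p-1}d\lambda$ for $2<p<P$.
\end{proof}

\subsection{The case $(n,k)=(1,2)$}\label{s:base}
In this subsection $P=3$, and we abbreviate $\cE(\mu):=\cE^{1,2}(\mu)=\sum_Q\mu(Q)^3\ell(Q)^{-3}$. All measures are assumed to have $\cE(\mu)<\infty$.

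Fix a real even Schwartz function $\varphi$ on $\R$ with $\mathbf 1_{[-1,1]}\le\hat\varphi\le\mathbf 1_{[-2,2]}$. Let $\psi:=\varphi-\varphi_2$, so that $\hat\psi$ is supported in $\{\frac12\le|\tau|\le2\}$. For $\epsilon>0$ define
\begin{gather*}
f_\delta(g,t):=\int\psi_\delta(t-g\cdot x)\,d\mu(x),\qquad u_\delta(g,t):=\int|\psi_\delta(t-g\cdot x)|\,d\mu(x),\\
H_\epsilon\mu:=\sup_{\delta\le1}\,(|f_\delta|-\epsilon u_\delta)_+ .
\end{gather*}
We also need the truncated potential
\[
U(x,y):=\int_{|w-x|\le|y-x|}\frac{d\mu(w)}{|w-x|}.
\]
Writing $\theta_r(x):=r^{-3/2}\mu(B(x,\sqrt d\,r))$ and decomposing both distances dyadically, we get
\begin{equation}\label{e:U}
\iint\frac{U(x,y)}{|x-y|^2}\,d\mu\,d\mu\lesssim\int\sum_{\rho\le r}\Big(\frac\rho r\Big)^{1/2}\theta_\rho\theta_r\,d\mu\lesssim\int\sum_r\theta_r^2\,d\mu\lesssim\cE(\mu).
\end{equation}

\begin{lemma}\label{single}
There is $C_1=C_1(d)\ge1$ such that for all $\epsilon,\lambda>0$ and $\delta\le1$,
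\begin{equation}\label{e:single}
\m\{|f_\delta|>\epsilon u_\delta+C_1\lambda\}\lesssim\frac\delta{\lambda^2}\iint_{U(x,y)>\epsilon\lambda\delta}\frac{d\mu(x)\,d\mu(y)}{|x-y|^2}.
\end{equation}
Consequently $\|H_\epsilon\mu\|_{3,\infty}^3\lesssim\epsilon^{-1}\cE(\mu)$.
\end{lemma}

\begin{proof}
Let $g'$ be an independent copy of $g$, and put $Gx:=(g\cdot x,g'\cdot x)$. Define
\begin{align*}
\near(x)&:=\mu\{y:|Gx-Gy|\le\delta,\ U(x,y)\le\epsilon\lambda\delta\},\\
\far(x)&:=\mu\{y:|Gx-Gy|\le\delta,\ U(x,y)>\epsilon\lambda\delta\}.
\end{align*}
Partition $Q_0$ into $A_1:=\{\near\le\far\}$, $A_2:=\{\far<\near\le\lambda\delta^2\}$, and a remainder $A_3\subset\{\near>\lambda\delta^2\}$. These sets depend on $G$. Let $f^i$ be defined like $f_\delta$, with $\mu|_{A_i}$ in place of $\mu$. Then $f_\delta=\sum_i\E_{g'}f^i$.

The integral of $|x-y|^{-1}\,d\mu(y)$ over $\{y:U(x,y)\le\epsilon\lambda\delta\}$ is at most $\epsilon\lambda\delta$, by the definition of $U$. Also $\Prob\{|g'\cdot v|\le\delta\}\le\delta/|v|$. So for fixed $g$ and $x$ we have $\E_{g'}\near(x)\le\epsilon\lambda\delta^2$, and $x\in A_3$ with probability at most $\epsilon$. Hence $|\E_{g'}f^3|\le\epsilon u_\delta$.

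The measure $G(\mu|_{A_2})$ gives mass at most $2\lambda\delta^2$ to any set of diameter $\delta$, and it is supported in the strip $\{|z_2|\le\sqrt d\,|g'|\}$. Thus $|f^2|\lesssim\lambda(1+|g'|)$, and $|\E_{g'}f^2|\lesssim\lambda$.

Finally let $\sigma:=G(\mu|_{A_1})$. Composing $G$ with a rotation of $\R^2$ changes neither $A_1$ nor the law of $G$. Averaging over rotations and using Plancherel's theorem, we find
\begin{align*}
\|\E_{g'}f^1\|_{L^2(\m)}^2&\le\E\int|f^1|^2\,dt\sim\E\int_{\R^2}|\hat\psi(\delta|\xi|)|^2|\hat\sigma(\xi)|^2\frac{d\xi}{|\xi|}\\
&\lesssim\delta\,\E\int_{|\xi|\le2/\delta}|\hat\sigma|^2\lesssim\delta^{-1}\,\E(\sigma\times\sigma)\{|z-z'|\le\delta\}\le2\delta^{-1}\,\E\int\far\,d\mu .
\end{align*}
Since $\Prob\{|Gv|\le\delta\}\le\delta^2/|v|^2$, Chebyshev's inequality gives \eqref{e:single}.

The sum of the dyadic numbers $\delta<U(x,y)/(\epsilon\lambda)$ is at most $2U(x,y)/(\epsilon\lambda)$. So the last claim follows by summing \eqref{e:single} over $\delta$ and using \eqref{e:U}.
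\end{proof}

The next lemma passes from the individual frequencies to their sum.

\begin{lemma}\label{recursion}
There is $C_0=C_0(d)\ge1$ with the following property. For every dyadic $r<1$ there are $\epsilon,C_r>0$ such that, whenever $R\mu\in L^{3,\infty}(\m)$,
\[
\|R\mu\|_{3,\infty}^3\le C_0\sum_{Q\in\cD_r}\|R(\mu|_Q)\|_{3,\infty}^3+C_r\sum_{Q\in\cD_r}\|H_\epsilon(\mu|_Q)\|_{3,\infty}^3+C_r\|\mu\|^3.
\]
The same holds with $[\,\cdot\,]_3$ in place of $\|\cdot\|_{3,\infty}$, and then without the last term.
\end{lemma}

\begin{proof}
We first pass to Lebesgue measure on $\R^{d+1}$. Fix a Schwartz function $\chi\ge\mathbf 1_{B(0,1)}$ on $\R^d$ with $\spt\hat\chi\subset B(0,1)$. Each function $Z=R\nu$ or $Z=H_\epsilon\nu$ satisfies $Z(2g,2t)\le Z(g,t)$, and hence
\[
\cL^{d+1}\{|g|\le2^i,\ Z>\lambda\}\le2^{i(d+1)}\cL^{d+1}\{|g|\le1,\ Z>\lambda\},\qquad i\ge0.
\]
Since $\chi$ and the Gaussian decay rapidly, the norms of $Z$ in $L^{3,\infty}(\m)$ and of $\chi(g)Z(g,t)$ in $L^{3,\infty}(\R^{d+1})$ are comparable. The same is true for $[\,\cdot\,]_3$. In the rest of the proof, $\|\cdot\|$ applied to a function means the norm of $L^{3,\infty}(\R^{d+1})$.

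Put $F:=\chi R\mu$, and for $Q\in\cD_r$ put $F_Q:=\chi R(\mu|_Q)$ and $F_{\delta,Q}:=\psi_\delta*F_Q$. Convolutions are in the variable $t$. Below, $\delta$ ranges over the scales $\delta\le r/8$.

We use two standard Littlewood--Paley inequalities \cite[Chapter 6]{Gr}. One is the $\ell^2$-valued square function estimate. The other says that if the functions $h_\delta$ have Fourier support in $\{c/\delta\le|\xi|\le C/\delta\}$, then $\|\sum h_\delta\|_q\lesssim_{c,C,q}\|(\sum|h_\delta|^2)^{1/2}\|_q$ for $1<q<\infty$. Both are bounds for linear operators, so \eqref{e:T} applies to them.

The low frequency part $\varphi_{r/4}*F$ has $L^3$ norm $\lesssim_r\|\mu\|$. Therefore
\[
\|F\|^2\le C_r\|\mu\|^2+C\Big\|\sum_\delta(\psi_\delta*F)^2\Big\|_{3/2,\infty},
\]
where $C$ always denotes a constant independent of $r$. Expanding the squares gives
\begin{equation}\label{e:expand}
\sum_\delta(\psi_\delta*F)^2\le3^d\sum_{Q,\delta}F_{\delta,Q}^2+\sum_{\dist(Q,Q')\ge r}\Big|\sum_\delta F_{\delta,Q}F_{\delta,Q'}\Big|.
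\end{equation}
Since $F_Q\ge0$, we have $\sum_QF_Q^2\le F\max_QF_Q$. By the square function estimate, the first term in \eqref{e:expand} has $L^{3/2,\infty}$ norm at most
\[
C\|F\|\,\|\max_QF_Q\|\le C\|F\|\Big(\sum_Q\|F_Q\|^3\Big)^{1/3}.
\]

Now let $\dist(Q,Q')\ge r$. The Fourier transform of $F_{\delta,Q}$ in all variables is $\hat\psi(\delta\tau)\int_Q\hat\chi(\xi+\tau x)\,d\mu(x)$. If $(\xi,\tau)$ and $(\xi',\tau')$ lie in the Fourier supports of $F_{\delta,Q}$ and $F_{\delta,Q'}$, then for some $x\in\overline Q$ and $y\in\overline{Q'}$,
\[
|(\xi+\xi')+(\tau+\tau')y|\ge|\tau||x-y|-2\ge r/(4\delta).
\]
So the Fourier support of $F_{\delta,Q}F_{\delta,Q'}$ lies in an annulus with radii $\sim r/\delta$ and $\sim1/\delta$. Thus
\begin{align*}
\Big\|\sum_\delta F_{\delta,Q}F_{\delta,Q'}\Big\|_{3/2,\infty}
&\lesssim_r\Big\|\sup_\delta|F_{\delta,Q}|\Big\|\,\Big\|\Big(\sum_\delta F_{\delta,Q'}^2\Big)^{1/2}\Big\|\\
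&\lesssim\big(\epsilon\|F\|+\|\chi H_\epsilon(\mu|_Q)\|\big)\|F\|.
\end{align*}
Here we used that $\chi u_\delta$ is dominated by the Hardy--Littlewood maximal function of $F$ in the variable $t$. Altogether,
\[
\|F\|^2\le C\|F\|\Big(\sum_Q\|F_Q\|^3\Big)^{1/3}+C_r\epsilon\|F\|^2+C_r\|F\|\max_Q\|\chi H_\epsilon(\mu|_Q)\|+C_r\|\mu\|^2,
\]
with $C_r$ independent of $\epsilon$. Choose $\epsilon=1/(2C_r)$ and absorb the second term. The argument for $[\,\cdot\,]_3$ is identical, except that the low frequency part contributes nothing, since it lies in $L^3$.
\end{proof}

\begin{proof}[Proof of $\W(1,2)$]
Assume $d\ge3$, and fix a dyadic $r$ with $C_0r\le\frac12$. Suppose first that $\mu$ has bounded density. Note that $R(\cL^d|_{Q_0})\lesssim|g|^{-1}\mathbf 1_{\{|t|\le\sqrt d|g|\}}$, which lies in $L^3(\m)$. Hence $R\mu\in L^3(\m)$, and by \eqref{e:scale},
\[
a_i:=\sum_{Q\in\cD_{r^i}}\|R(\mu|_Q)\|_{3,\infty}^3\lesssim_\mu r^{i(2d-2)}\le r^i.
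\]
Apply Lemmas \ref{single} and \ref{recursion} to $\mu^Q$ for each $Q\in\cD_{r^i}$. By \eqref{e:scale}, this gives $a_i\le C_0a_{i+1}+Cr^i\cE(\mu)$. Since $C_0^ia_i\to0$, iteration yields $a_0\le2C\cE(\mu)$.

For general $\mu$, let $\mu_j$ be obtained by spreading the mass of each cube in $\cD_{2^{-j}}$ uniformly over that cube. Then $\cE(\mu_j)\lesssim\cE(\mu)$. The functions $R\mu_j$ are bounded in $L^2(\m)$, and testing against continuous functions shows that they converge weakly to $R\mu$. For $E=\{R\mu>\lambda\}$ we conclude that
\[
\lambda\m(E)\le\lim_{j\to\infty}\int_ER\mu_j\,d\m\lesssim\cE(\mu)^{1/3}\m(E)^{2/3}.\qedhere
\]
\end{proof}

\subsection{Induction on $k$}\label{s:pin}
Let $3\le k<d$. We deduce $\W(1,k)$ from $\W(1,k-1)$. For dyadic $b\le a\le1$, let $N_\mu(a,b)$ be the $\mu^{k+1}$-measure of the set of $(k+1)$-tuples which lie within distance $d\cdot b$ of some segment of length at most $d\cdot a$. Put
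\[
Y_r(x):=\int\max\{|x-y|,r\}^{-k}\,d\mu(y).
\]

\begin{lemma}\label{tubes}
We have
\[
N_\mu(a,b)\lesssim a^{2k-2}b^{(k-1)^2}\sum_{b\le r\le a}\Big(\frac rb\Big)^{1/2}r\int Y_r^k\,d\mu.
\]
\end{lemma}

\begin{proof}
First let $\nu$ be a finite measure on $\R^k$, and define $N_\nu$ in the same way. Fix a radial Schwartz function $\Phi\ge\mathbf 1_{B(0,4d)}$ on $\R^k$ with $\spt\hat\Phi\subset B(0,1)$. For $e\in S^{k-1}$, let $\Phi^e$ be its $L^1$-normalised dilate by $a$ along $e$ and by $b$ along $e^\perp$. Consider a tuple $(x_j)$ counted by $N_\nu(a,b)$. For all $e$ in a cap of radius $b/a$, and all $z$ in an ellipsoid of volume $\sim ab^{k-1}$, we have $\Phi^e(z-x_j)\ge(ab^{k-1})^{-1}$ for every $j$. Hence
\[
N_\nu(a,b)\lesssim a^{2k-1}b^{(k-1)^2}\int_{S^{k-1}}\|\Phi^e*\nu\|_{k+1}^{k+1}\,de.
\]

Let $\eta$ be a Schwartz function with $\mathbf 1_{B(0,1)}\le\hat\eta\le\mathbf 1_{B(0,2)}$. Put $\nu^a:=\eta_a*\nu$, and $\nu^r:=(\eta_r-\eta_{2r})*\nu$ for $r<a$. Then $\Phi^e*\nu=\sum_{b\le r\le a}\Phi^e*\nu^r$. The Fourier transform of $\Phi^e$ vanishes unless $|\xi\cdot e|\le1/a$. For $|\xi|\sim1/r$, this confines $e$ to a set of measure $\lesssim r/a$. So the map $f\mapsto\Phi^e*f$, composed with a smooth cutoff to these frequencies, has norm $\lesssim(r/a)^{1/2}$ from $L^2(\R^k)$ to $L^2(S^{k-1}\times\R^k)$, and norm $\lesssim1$ on $L^\infty$. By interpolation,
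\[
\int\|\Phi^e*\nu^r\|_{k+1}^{k+1}\,de\lesssim\frac ra\|\nu^r\|_{k+1}^{k+1}\lesssim\frac ra\int\Big(\frac{\nu(B(x,r))}{r^k}\Big)^kd\nu(x).
\]
For $r=a$ this holds by Young's inequality. Using H\"older's inequality in $r$, we obtain
\begin{equation}\label{e:tubes}
N_\nu(a,b)\lesssim a^{2k-2}b^{(k-1)^2}\sum_{b\le r\le a}\Big(\frac rb\Big)^{1/4}r\int\Big(\frac{\nu(B(x,r))}{r^k}\Big)^kd\nu(x).
\end{equation}

We return to $\mu$. For $W\in\cG(d,k)$, let $A_W$ be the set of $x$ such that
\[
r^{-k}\pi_W\mu(B(\pi_Wx,r))\le K(r/b)^{1/(4k)}Y_r(x)\quad\text{for all dyadic }r\in[b,a].
\]
Since $\gamma_{d,k}\{|\pi_Wv|\le r\}\lesssim(r/|v|)^k$, the left side has average $\lesssim Y_r(x)$ over $W$. By Markov's inequality we can choose $K=K(d)$ so that $\gamma_{d,k}\{W:x\notin A_W\}\le1/(2k+2)$ for every $x$. Then every $(k+1)$-tuple lies in $A_W$ with probability at least $\frac12$. As $\pi_W$ is a linear contraction,
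\[
N_\mu(a,b)\le2\int N_{\pi_W(\mu|_{A_W})}(a,b)\,d\gamma_{d,k}(W).
\]
Now apply \eqref{e:tubes} and the definition of $A_W$.
\end{proof}

Assume $\cE^{1,k}(\mu)<\infty$. Let $\Gamma_i$ be the set of $v\in\R^d\setminus\{0\}$ for which $i$ is the first index maximising $|v_i|$. For $x\in Q_0$, let $\sigma_{x,i}$ be the image of the measure $|y_i-x_i|^{-1}\mathbf 1_{\Gamma_i}(y-x)\,d\mu(y)$ under the map
\[
y\mapsto\Big(\frac{y_j-x_j}{y_i-x_i}\Big)_{j\ne i}\in[-1,1]^{d-1}.
\]

\begin{lemma}\label{pin}
We have $\int\sum_i\cE^{1,k-1}(\sigma_{x,i})\,d\mu(x)\lesssim\cE^{1,k}(\mu)$, and
\begin{equation}\label{e:pin}
\lambda\,\m\{R\mu>\lambda\}\le\int\sum_{i=1}^d\m\{R\sigma_{x,i}>\lambda/d\}\,d\mu(x),\qquad\lambda>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q\subset\R^{d-1}$ be a dyadic cube of side $\ell$. Let $T_{Q,a}$ be the set of $y\in x+\Gamma_i$ which are mapped to $Q$ and satisfy $a/2<|y_i-x_i|\le a$. By H\"older's inequality, $\sigma_{x,i}(Q)^k\lesssim\sum_aa^{-k-1}\mu(T_{Q,a})^k$. For fixed $x,a,\ell$ these sets are disjoint, and every tuple in $\{x\}\times T_{Q,a}^k$ is counted by $N_\mu(a,a\ell)$. Writing $b=a\ell$ and using Lemma \ref{tubes}, we get
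\begin{align*}
\int\sum_i\cE^{1,k-1}(\sigma_{x,i})\,d\mu(x)&\lesssim\sum_{b\le a}\Big(\frac ab\Big)^{1+(k-1)(k-2)}a^{-k-1}N_\mu(a,b)\\
&\lesssim\sum_{b\le r\le a}a^{k(k-2)}b^{k-5/2}r^{3/2}\int Y_r^k\,d\mu\lesssim\sum_rr^{k-1}\int Y_r^k\,d\mu,
\end{align*}
because $k\ge3$. Another application of H\"older's inequality gives
\[
Y_r(x)^k\lesssim\sum_{\rho\ge r}(\rho/r)\,\rho^{-k^2}\mu(B(x,\sqrt d\,\rho))^k.
\]
So the last sum is $\lesssim\sum_Q\mu(Q)^{k+1}\ell(Q)^{k-1-k^2}=\cE^{1,k}(\mu)$.

For $v\neq0$, let $\Prob_v$ be the weak limit as $\epsilon\to0$ of $(2\epsilon)^{-1}\Prob|_{\{|g\cdot v|\le\epsilon\}}$. All these measures have mass at most $1/|v|$. For bounded continuous functions $\alpha$ and $\zeta$, mollifying $R\mu$ in the variable $t$ and using \eqref{e:L2} gives
\begin{align*}
\E\int\alpha(x)\zeta(g)R\mu(g,g\cdot x)\,d\mu(x)&=\int\zeta\,R(\alpha\mu)\,R\mu\,d\m\\
&=\iint\alpha(x)\Big(\int\zeta\,d\Prob_{y-x}\Big)d\mu(y)\,d\mu(x).
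\end{align*}
Thus, for $\mu$-almost every $x$, the measure $\int\Prob_{y-x}\,d\mu(y)$ has $\Prob$-density $R\mu(g,g\cdot x)$.

On the other hand, $\Prob_{cv}=|c|^{-1}\Prob_v$. Also, if $\sigma$ is a measure on $\R^{d-1}$ with $I_1(\sigma)<\infty$, then integrating first in $g_d$ shows that $\int\Prob_{(w,1)}\,d\sigma(w)$ has $\Prob$-density $R\sigma((g_j)_{j<d},-g_d)$. Therefore, $\mu\times\Prob$-almost everywhere,
\[
R\mu(g,g\cdot x)=\sum_iR\sigma_{x,i}((g_j)_{j\ne i},-g_i).
\]
Finally,
\[
\lambda\,\m\{R\mu>\lambda\}\le\int_{\{R\mu>\lambda\}}R\mu\,d\m=\int\Prob\{R\mu(g,g\cdot x)>\lambda\}\,d\mu(x).
\]
This implies \eqref{e:pin}, since the density of $g_i$ is at most $1$.
\end{proof}

By $\W(1,k-1)$, the right side of \eqref{e:pin} is $\lesssim\lambda^{-k}\cE^{1,k}(\mu)$. This proves $\W(1,k)$ for all $k\ge2$.

\subsection{Induction on $n$}\label{s:slice}
Let $2\le n<k$, assume $\W(n-1,k-1)$, and let $\cE^{n,k}(\mu)<\infty$. The pairs $(n,k)$ and $(n-1,k-1)$ have the same exponent $P$. Since $P<k+1$, the strong estimate \eqref{e:strong} for the pair $(1,k)$ is available with $p=P$. Together with \eqref{e:scale}, it gives
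\[
\int\mu_{g,t}(Q)^P\,d\m(g,t)=\|R(\mu|_Q)\|_P^P\lesssim\ell(Q)^{(k-1)(P-2)}\sum_{Q'\subset Q}\frac{\mu(Q')^P}{\ell(Q')^{1+k(P-2)}}.
\]
Consequently
\begin{equation}\label{e:sliceenergy}
\int\cE^{n-1,k-1}(\mu_{g,t})\,d\m(g,t)\lesssim\sum_{Q'}\frac{\mu(Q')^P}{\ell(Q')^{1+k(P-2)}}\sum_{Q\supset Q'}\ell(Q)^{1-n}\lesssim\cE^{n,k}(\mu).
\end{equation}
Let $g$ be the first row of $G$, and let $G'$ consist of the other rows. From $\mu=\int\mu_{g,t}\,dt$ we get $R_n\mu(G,(t,z))=R_{n-1}\mu_{g,t}(G',z)$ almost everywhere. Hence
\begin{equation}\label{e:slice}
\m\{R_n\mu>\lambda\}=\int\m\{R_{n-1}\mu_{g,t}>\lambda\}\,d\m(g,t)\lesssim\lambda^{-P}\cE^{n,k}(\mu).
\end{equation}
This completes the proof of Proposition \ref{weak}.

\subsection{Proofs of the upper bounds}
Theorem \ref{master} follows from Proposition \ref{weak}, Lemma \ref{CZ} and \eqref{e:compare}. In Corollary \ref{wolff}, either $p<P$ and \eqref{e:wolff} follows from \eqref{e:strong}, or $k=d$ and $p>2$, and it follows by integrating \eqref{e:top}. The sufficiency of \eqref{e:test} is then immediate.

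For Theorem \ref{main}, let $\mu\in\cM_s$ and $k=\lfloor s\rfloor+1$. For a dyadic $\ell$ put $\tau:=\ell^{s-k}$. These numbers form an increasing geometric sequence starting from $1$, and $\ell^{k-n}=\tau^{1-p_1}$. For $Q\in\cD_\ell$ we have $\Theta(Q)\lesssim\tau$, so
\[
\sum_{Q\in\cD_\ell}\ell^{2k-n}\Theta(Q)^q\lesssim\|\mu\|\,\tau^{q-p_1},\qquad q\in\{2,P\}.
\]
Also $p_1>2$, because $s>n$. If $k<d$, then \eqref{e:master} gives
\[
D_\mu(\lambda)\lesssim\|\mu\|\Big(\lambda^{-2}\sum_{\tau>\lambda}\tau^{2-p_1}+\lambda^{-p_2}\sum_{\tau\le\lambda}\tau^{p_2-p_1}\Big)\lesssim\|\mu\|\,\Psi(\lambda).
\]
If $k=d$, we use \eqref{e:top}. It involves only the scales with $\tau\gtrsim\lambda$, and gives $D_\mu(\lambda)\lesssim\|\mu\|\lambda^{-p_1}$.

\section{Sharpness of the estimates}\label{s:sharp}

\subsection{Measures on a $k$-plane}\label{s:lift}
Let $n<k<d$, and regard $\R^k$ as a subspace of $\R^d$. For almost every $V\in\cG(d,n)$, the space $V':=\pi_{\R^k}V$ has dimension $n$, and $\pi_V=\pi_V\pi_{V'}$ on $\R^k$. Let $J\le1$ be the Jacobian of $\pi_V\colon V'\to V$. By rotation invariance, $V'$ has law $\gamma_{k,n}$ and is independent of $J$.

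Realise $V$ as the row space of $G$, and let $G_k$ consist of the first $k$ columns of $G$. Then $J^2=\det(G_kG_k^T)/\det(GG^T)$. By Wilks' theorem \cite[\S8.4]{An}, $J$ has the law of a product $B_0\cdots B_{n-1}$ of independent factors, where $B_i^2$ has the Beta distribution with parameters $\frac{k-i}2$ and $\frac{d-k}2$. Thus $\Prob\{B_i<t\}=(c_i+o(1))t^{k-i}$ as $t\to0$. The smallest of these exponents is $P-1$, attained only for $i=n-1$, and $\E B_i^{1-P}<\infty$ for the other factors. By dominated convergence and integration by parts,
\begin{equation}\label{e:J}
\Prob\{J<t\}=(c'+o(1))\,t^{P-1}\quad\text{and}\quad\E[J\mathbf 1_{J<t}]=(c+o(1))\,t^{P}
\end{equation}
as $t\to0$, with $c,c'>0$. In particular $\E[J\mathbf 1_{J<t}]\sim\min\{t,1\}^P$ for all $t>0$.

Given a non-negative function $f(V',z')$, with $z'\in V'\in\cG(k,n)$, define its \emph{lift} by $\tilde f(V,\pi_Vz'):=f(V',z')/J$. If $\mu$ is supported on $\R^k$, then the lift of $\pi_{V'}\mu$ is $\pi_V\mu$. Writing $|\cdot|$ for the measure $d\cH^n(z)\,d\gamma_{d,n}(V)$, we have
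\[
|\{\tilde f>\lambda\}|=\iint\E[J\mathbf 1_{J<f(V',z')/\lambda}]\,d\cH^n(z')\,d\gamma_{k,n}(V').
\]
This has two consequences. First, for measures $\mu$ on $\R^k$ with $I_n(\mu)<\infty$,
\begin{equation}\label{e:transfer}
D_\mu(\lambda)\sim\lambda^{-P}\int_0^\lambda u^{P-1}D'_\mu(u)\,du.
\end{equation}
Second, by dominated convergence (or Fatou's lemma, if $f\notin L^P$),
\begin{equation}\label{e:limit}
\lim_{\lambda\to\infty}\lambda^P|\{\tilde f>\lambda\}|=c\,\|f\|_P^P.
\end{equation}

\subsection{Product measures}\label{s:product}
Let $n<k\le d$. Suppose that $w(r):=h(r)/r^{k-1}$ is non-decreasing and $w(r)/r$ is non-increasing. Then the integers $m_j:=\lfloor\log_2(w(1)/w(2^{-j}))\rfloor$ have increments $0$ or $1$. Let $\nu$ be the law of the number whose $j$-th binary digit is an independent fair bit if $m_j>m_{j-1}$, and is $0$ otherwise. For $\ell=2^{-j}$, the measure $\nu$ gives mass $2^{-m_j}\sim_hw(\ell)$ to each of $2^{m_j}$ dyadic intervals of length $\ell$. Therefore
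\[
\mu:=\cL^{k-1}|_{[0,1)^{k-1}}\times\nu
\]
satisfies $\mu(B(x,r))\lesssim_hh(r)$ for $r\le1$. The constant can be removed by rescaling the mass, which does not affect the conclusions below.

The sets $\cG_\ell:=\{V'\in\cG(k,n):\ell/2<\dist(e_k,V')\le\ell\}$ are disjoint, and $\gamma_{k,n}(\cG_\ell)\sim\ell^{k-n}$. Each $V'\in\cG_\ell$ contains a unit vector $v$ with $|v-e_k|\le2\ell$, and then $|v\cdot\pi_{V'}x-x_k|\lesssim\ell$ on $\spt\mu$. Hence
\begin{equation}\label{e:support}
\cH^n(\spt\pi_{V'}\mu)\lesssim_h\ell/w(\ell)=\ell^k/h(\ell),\qquad V'\in\cG_\ell.
\end{equation}
Since $J\le1$, H\"older's inequality gives
\[
\fI_p(\mu)\ge\fI'_p(\mu)\gtrsim_h\sum_\ell\ell^{k-n}\Big(\frac{h(\ell)}{\ell^k}\Big)^{p-1},
\]
where a measure without a density has infinite $L^p$ norm. With $k$ as in Corollary \ref{wolff}, the sum equals $\sum_\ell(h(\ell)/\ell^{s_p})^{p-1}$. This proves the necessity of \eqref{e:test}.

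\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Take $h(r)=r^s$ and $k=\lfloor s\rfloor+1$, so that $\mu$ is Ahlfors $s$-regular. Given a large $\lambda$, use \eqref{e:support} to choose $\ell$ with $\ell^{s-k}\sim\lambda$ and $\cH^n(\spt\pi_{V'}\mu)\le1/(2\lambda)$ for $V'\in\cG_\ell$. Then
\[
\int_\lambda^\infty D'_\mu(u)\,du=\iint(\pi_{V'}\mu-\lambda)_+\,d\cH^n\,d\gamma_{k,n}\ge\tfrac12\gamma_{k,n}(\cG_\ell)\gtrsim\lambda^{1-p_1}.
\]
The upper bound, applied in $\R^k$, gives $D'_\mu(u)\lesssim u^{-p_1}$. So for a large constant $K$, the interval $[\lambda,K\lambda]$ already contributes $\gtrsim\lambda^{1-p_1}$. By monotonicity, $D'_\mu(\lambda)\gtrsim\lambda^{-p_1}$ for $\lambda\ge1$. This finishes the case $k=d$. If $k<d$, then \eqref{e:transfer} gives
\[
D_\mu(\lambda)\gtrsim\lambda^{-p_2}\int_1^\lambda u^{p_2-p_1-1}\,du\sim\Psi(\lambda),\qquad\lambda\ge2.\qedhere
\]
\end{proof}

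\section{Asymptotics of the distribution function}\label{s:asymp}

We now prove Theorem \ref{asymp}. If $\cE^{n,k}(\mu)<\infty$, then H\"older's inequality gives $\sum_{Q\in\cD_\ell}\mu(Q)^2\lesssim_\mu\ell^{k-1+1/(P-1)}$. Therefore
\begin{equation}\label{e:energy}
I_u(\mu)<\infty\quad\text{for some }u\in(k-1,k).
\end{equation}
In particular, $\mu$ vanishes on $(k-1)$-planes.

\subsection{Measures vanishing on $k$-planes}
We will repeat the inductions of Section \ref{s:weak}. For this we need to know that slicing does not create flat pieces.

\begin{lemma}\label{flat}
Let $3\le k<d$. If $\mu\in\cM$ satisfies \eqref{e:energy} and vanishes on all $k$-planes, then $\m$-almost every $\mu_{g,t}$ vanishes on all $(k-1)$-planes.
\end{lemma}

\begin{proof}
Assume $\|\mu\|=1$. Let $x$ have law $\mu$, let $g,g'$ be Gaussian, and let all three be independent. The conditional law of $x$ given $(g,g\cdot x)$ is a multiple of $\mu_{g,g\cdot x}$. It has finite $(u-1)$-energy, so it vanishes on $(k-2)$-planes. Hence it charges only countably many $(k-1)$-planes, all contained in $x+g^\perp$, and almost surely $x$ lies on at most one of them. Denote this plane by $x+L_g$ when it exists. If the lemma fails, it exists with positive probability.

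We claim that almost surely, if $L_g$ and $L_{g'}$ both exist, then
\begin{equation}\label{e:commute}
L_g\cap(g')^\perp=L_{g'}\cap g^\perp,\quad\text{and this space has dimension }k-2.
\end{equation}
Both sides have dimension $k-2$ by independence. Their translates by $x$ belong to a countable family of $(k-2)$-planes which is determined by $(g,g',g\cdot x,g'\cdot x)$. Given these data, the law of $x$ is a normalised slice of codimension $2$. It has finite $(u-2)$-energy, so it vanishes on $(k-3)$-planes. Thus $x$ lies on at most one plane of the family, which proves \eqref{e:commute}.

By Fubini's theorem we can fix $x$ such that $\int|x-y|^{-1}d\mu(y)<\infty$, the set $E$ of those $g$ for which $L_g$ exists has positive probability, and \eqref{e:commute} holds for almost all pairs in $E$. Choose a typical pair $g_1,g_2\in E$. The spaces $L_{g_1}$ and $L_{g_2}$ are distinct, since only the second is orthogonal to $g_2$. So they meet in dimension $k-2\ge1$, and $L:=L_{g_1}+L_{g_2}$ has dimension $k$.

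For almost every $g\in E$, the spaces $L_{g_1}\cap g^\perp$ and $L_{g_2}\cap g^\perp$ are hyperplanes of $L_g$ which meet in dimension $k-3$. They therefore span $L_g$, and $L_g\subset L$. This shows that $\E\,\mu_{g,g\cdot x}(x+L)>0$. But for every open set $O\supset x+L$, the definition of slices and Fatou's lemma give
\[
\E\,\mu_{g,g\cdot x}(O)\le\int_O\frac{d\mu(y)}{|x-y|}.
\]
The right side can be made arbitrarily small, since $\mu(x+L)=0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{vanish}
Let $0<n<k$. If $\cE^{n,k}(\mu)<\infty$ and $\mu$ vanishes on all $k$-planes, then $[R_n\mu]_P=0$.
\end{proposition}

\begin{proof}
Consider first $(n,k)=(1,2)$, with the notation of Section \ref{s:base}. We claim that $[H_\epsilon\mu]_3=0$. Fix $\eta>0$. By \eqref{e:single}, the scales $\delta\le\eta/\lambda$ contribute to $\lambda^3\m\{H_\epsilon\mu>C_1\lambda\}$ at most a constant times
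\[
\iint\frac{\min\{U(x,y)/\epsilon,\eta\}}{|x-y|^2}\,d\mu\,d\mu.
\]
By \eqref{e:U}, this tends to $0$ with $\eta$.

Since $|f_\delta|\lesssim\|\mu\|/\delta$, the only other scales that matter satisfy $\eta/\lambda<\delta\lesssim\|\mu\|/\lambda$, and their number is bounded independently of $\lambda$. At such a scale, $|f_\delta(g,t)|>\lambda$ implies that the slab $\{x:|g\cdot x-t|\le K\delta\}$ has mass at least $\eta'$, where $K$ and $\eta'>0$ depend only on $\eta$ and $\|\mu\|$. As $\mu$ vanishes on $2$-planes, there is $v>0$ such that the quadruples spanning a simplex of volume at most $v$ have $\mu^4$-measure at most $(\eta')^4/2$. Any other quadruple lies in the slab only for a set of $(g,t)$ of $\m$-measure $\lesssim_{K,v}\delta^4$. By Fubini's theorem, $\m\{|f_\delta|>\lambda\}\lesssim_{\mu,\eta}\lambda^{-4}$. This proves the claim.

The claim applies equally to restrictions and rescalings of $\mu$. Fix $r$ with $C_0r\le\frac12$. Iterating the second form of Lemma \ref{recursion}, and then using $\W(1,2)$ and \eqref{e:scale}, we get
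\[
[R\mu]_3^3\le C_0^i\sum_{Q\in\cD_{r^i}}[R(\mu|_Q)]_3^3\lesssim(C_0r)^i\cE(\mu)\to0\qquad\text{as }i\to\infty.
\]

Next let $n=1$ and $k\ge3$. The measures $\sigma_{x,i}$ vanish on $(k-1)$-planes, because the preimage of such a plane lies in a $k$-plane through $x$. Multiply \eqref{e:pin} by $\lambda^k$. The integrand tends to $0$ by induction, and it is dominated by a multiple of the integrable function $\sum_i\cE^{1,k-1}(\sigma_{x,i})$. So $[R\mu]_{k+1}=0$.

For $n\ge2$, apply dominated convergence in the same way to the identity in \eqref{e:slice}, using \eqref{e:sliceenergy} and Lemma \ref{flat}.
\end{proof}

\subsection{Proof of Theorem \ref{asymp}}
Since $\mu$ vanishes on $(k-1)$-planes, it charges only countably many $k$-planes $\Pi_i$. We have $\mu=\mu_0+\sum_{i\ge1}\mu_i$, where $\mu_i:=\mu|_{\Pi_i}$ and $\mu_0$ vanishes on $k$-planes. Let $f_i$ be the density of the projections of $\mu_i$ inside $\Pi_i$. By \eqref{e:limit} and Theorem \ref{master}, $\|f_i\|_P^P=\fI'_P(\mu_i)<\infty$. Fix $K,M\ge1$. Let $F_i$ be the lift of $f_i\mathbf 1_{f_i\le K}$ from $\Pi_i$, and let $J_i$ be the corresponding Jacobian.

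We first show that
\begin{equation}\label{e:disjoint}
|\{F_i>\lambda,\ F_j>\lambda\}|=o(\lambda^{-P}),\qquad i\ne j.
\end{equation}
Let $B\subset\Pi_j$ be a $k$-dimensional ball containing $\spt\mu_j$, and put $t:=K/\lambda$. Since $F_i\le\pi_V\mu_i$, the left side of \eqref{e:disjoint} is at most
\[
\frac1\lambda\int\gamma_{d,n}\{V:J_i<t,\ J_j<t,\ \pi_Vx\in\pi_VB\}\,d\mu_i(x).
\]
The integrand is $\lesssim t^{P-1}$ by \eqref{e:J}. For $\mu_i$-almost every $x$ we have $x\notin\Pi_j$, so the convex hull of $x$ and $B$ is a body in a $(k+1)$-plane. For $V$ as above, the projection of this body equals $\pi_VB$, which has measure $\lesssim t$. Hence the Jacobian associated with this $(k+1)$-plane is $\lesssim_xt$. For small $t$ this is impossible if $k+1=d$, and otherwise it has probability $\lesssim_xt^P$, by \eqref{e:J} with $k+1$ in place of $k$. Dominated convergence gives \eqref{e:disjoint}.

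Let $F:=\sum_{i\le M}F_i$. From \eqref{e:limit} and \eqref{e:disjoint} we obtain
\[
\lim_{\lambda\to\infty}\lambda^P|\{F>\lambda\}|=c\sum_{i\le M}\|f_i\mathbf 1_{f_i\le K}\|_P^P.
\]
The remainder $F':=\pi_V\mu-F$ is non-negative. By Proposition \ref{vanish}, \eqref{e:compare}, Theorem \ref{master} and \eqref{e:limit},
\[
[F']_P^P\lesssim\cE^{n,k}\Big(\sum_{i>M}\mu_i\Big)+C_M\sum_{i\le M}\|f_i\mathbf 1_{f_i>K}\|_P^P.
\]
By dominated convergence, this tends to $0$ if we let first $K\to\infty$ and then $M\to\infty$. For $0<\eta<1$,
\[
|\{F>\lambda\}|\le D_\mu(\lambda)\le|\{F>(1-\eta)\lambda\}|+|\{F'>\eta\lambda\}|.
\]
Multiply by $\lambda^P$, and let $\lambda\to\infty$, $K\to\infty$, $M\to\infty$ and $\eta\to0$, in this order. This proves the formula, and the limit is finite by Theorem \ref{master}. \qed

\section{Applications to mixed norms and incidences}\label{s:appl}

\begin{proof}[Proof of Corollary \ref{mixed}]
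We may assume that $\lambda$ is large. Since $\|\mu\|\lesssim1$, for a small constant $c>0$ we have
\[
\|\pi_V\mu\|_p^p\le\tfrac12\lambda^{p-1}+\int_{\{\pi_V\mu>c\lambda\}}(\pi_V\mu)^p\,d\cH^n.
\]
By Theorem \ref{main} and $p<p_*$, the last term has average $\lesssim\lambda^p\Psi(\lambda)$ over $V$. Markov's inequality gives the upper bound.

For the lower bound, take the measure of Section \ref{s:product} with $h(r)=r^s$ and $k=\lfloor s\rfloor+1$, and put $J=1$ if $k=d$. If $V'\in\cG_\ell$ and $\tau=\ell^{s-k}$, then \eqref{e:support} gives $\|\pi_V\mu\|_p\gtrsim(\tau/J)^{1-1/p}$. So the probability in question is at least a constant times
\[
\sum_\tau\tau^{1-p_1}\,\Prob\{J<c\tau/\lambda\}.
\]
This is $\sim\lambda\Psi(\lambda)$, directly if $k=d$, and by \eqref{e:J} if $k<d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{incidence}]
We may assume that all planes of $\cV$ meet $B(0,2)$. For a small constant $c>0$, the density
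\[
\mu:=\frac{c}{C_F|X|\,\delta^d}\sum_{x\in X}\mathbf 1_{B(x,3\delta)}
\]
defines a measure with $\mu(B(x,r))\le r^s$ for all balls. Identify the pair $(V,z)$ with the plane $z+V^\perp$, so that $\pi_V\mu(z)$ is the integral of $\mu$ over this plane.

Suppose $|X\cap W(\delta)|\ge\lambda C_F\delta^n|X|$. Every plane within distance $\delta/3$ of $W$ passes within $2\delta$ of each point of $X\cap W(\delta)$, so the integral of $\mu$ over it is $\gtrsim\lambda$. These $\delta/3$-balls of planes are disjoint, and each has measure $\gtrsim\delta^{n(d-n+1)}$. The first claim now follows from Theorem \ref{main}. The same packing argument gives $|\cV|\lesssim\delta^{-n(d-n+1)}$, which covers bounded $\lambda$. If $p_1\ne p_2$, we conclude that
\[
\sum_{W\in\cV}|X\cap W(\delta)|\lesssim C_F\delta^n|X|\int_0^\infty\min\{|\cV|,\lambda^{-p_*}\delta^{-n(d-n+1)}\}\,d\lambda,
\]
which gives the second claim.
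\end{proof}

\end{document}
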